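\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\VV{{\mathbb V}}
\def\ZZ{{\mathbb Z}}
\def\G{\Gamma}
\def\ii{\sqrt{-1}}
\def\Ar{\mathit{Art}}
\def\arbar{\overline{\mathit{Art}}}
\def\wbar{\overline{W}}
\def\what{\widehat{W}}
\def\Bcal{{\mathcal B}}
\def\cusp{{\rm cusp}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\pic{\operatorname{Pic}}
\newcommand\disc{\operatorname{disc}}
\newcommand\res{\operatorname{res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Singular plane cubics and the fundamental groups of
Del Pezzo moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J10, 20F36, 20F34, 14H10}

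\begin{abstract}
Looijenga showed that the orbifold fundamental groups of the moduli spaces
of Del Pezzo surfaces of degree $5$, $4$ and $3$ are explicit quotients of
affine Artin groups. We give a short proof in which all the relations are
read off from two one-parameter degenerations of a nodal plane cubic. It
needs no torus embeddings and no gluing of families. The same computation
gives his presentation for the universal smooth plane quartic.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let a discrete group $G$ act on a connected manifold $\Omega$ with base point
$*$. Paths from $*$ to points of its orbit can be composed, provided we keep
track of group elements: for homotopy classes $\gamma$ from $*$ to $g*$ and
$\gamma'$ from $*$ to $g'*$, put
$(\gamma,g)(\gamma',g')=(\gamma\cdot g\gamma',gg')$. This defines the
\emph{orbifold fundamental group} $\pi_1^G(\Omega)$ of the quotient
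$[\Omega/G]$. It is an extension
\begin{equation}\label{eq:extension}
1\to\pi_1(\Omega)\to\pi_1^G(\Omega)\to G\to 1,
\end{equation}
and it does not change if we divide both $\Omega$ and $G$ by a normal subgroup
that acts freely and properly. A path $\gamma$ from an arbitrary point $x$ to
$gx$ defines a conjugacy class in it, and $(h\gamma,hgh^{-1})$ defines the
same class as $(\gamma,g)$ for every $h\in G$.

The moduli space of Del Pezzo surfaces of a given degree is a quotient of this
kind, with $\Omega$ a space of point configurations in the plane and $G$ a
Weyl group. Most attention has gone to cubic surfaces. Libgober \cite{libgober}
showed that their group is a quotient of the Artin group of type $E_6$.
Looijenga \cite{looijenga} found a presentation in terms of the affine graph
$\hat E_6$, and analogous ones in degrees $4$ and $5$; his method was applied
to strata of abelian differentials in \cite{lm}. Presentations of other kinds
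come from L\"onne's work on discriminant complements \cite{loenne} and from
the recent paper of Allcock, Basak and Looijenga \cite{abl}, which is based on
the Petersen graph and does not rederive the $\hat E_6$-presentation.

Here we give a simpler proof of Looijenga's theorem. We keep his starting
point. He equips the surface with a singular anticanonical curve, identifies
the locus where the curve is irreducible and nodal with the complement of a
toric arrangement modulo inversion, and obtains the relations from loops
around the loci where the curve has a cusp or two components. To control these
loops he builds a Weyl group equivariant model of the moduli space up to
codimension two. This takes a blown-up torus embedding, a theorem that
reconstructs the surface from a possibly reducible Kodaira curve, a
classification of the homology classes of the components, and two gluing
constructions for families.

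Two observations make that model unnecessary. The first is that, by
\eqref{eq:extension}, the kernel we are after is the kernel of a map of
\emph{ordinary} fundamental groups. So it may be computed in a space on which
the Weyl group does not act, and we can stay in one projective plane. There
the curve is a cubic $Zq(X,Y)=c(X,Y)$ and the boundary has the single equation
$\disc(q)\res(q,c)=0$. The second is that a boundary divisor need not be
described in terms of the torus: one transversal disc is enough. Two formulas
provide all the discs, in all degrees at once, and the equation shows that they
are transversal.

Like \cite{looijenga}, we use classical facts on root systems and Del Pezzo
surfaces, and the interpretation of an affine Artin group as a fundamental
group (Proposition \ref{prop:artin}). No result of \cite{looijenga} is assumed.
Its applications to mapping class groups are not discussed.

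\smallskip
{\it Plan of the paper.} The theorems are stated in Section \ref{sect:results}.
Section \ref{sect:affine} represents the relators by half circles and line
segments. Section \ref{sect:moduli} reduces the main theorem to a statement on
plane cubics, which is proved in Section \ref{sect:discs}. Section
\ref{sect:quartic} adds what is needed for quartic curves.

\smallskip
{\it Some conventions.} We work over $\CC$. Throughout, $r\in\{4,5,6,7\}$ and
$d=9-r$. Translation by $v$ is written $\tau_v$. A \emph{meridian} of a closed
analytic subset $A\subsetneq\Omega$ of a connected complex manifold is the
boundary of a small holomorphic disc transversal to $A$ at a point where $A$ is
a smooth hypersurface. Recall that $\pi_1(\Omega-A)\to\pi_1(\Omega)$ is onto
and that its kernel is normally generated by meridians, one for each
irreducible component of $A$ of codimension one.

\section{Statement of the results}\label{sect:results}

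\subsection*{Reduced Artin groups}
For $r=4,5,6,7$ let $R$ be a root system of type $A_4$, $D_5$, $E_6$, $E_7$
respectively. Let $\alpha_1,\dots,\alpha_r$ be simple roots, $-\alpha_0$ the
highest root and $W$ the Weyl group. Put $\wbar=\pm W/\{\pm1\}$; this is $W$
itself unless $r=7$. Let $\G$ be the affine Dynkin graph, with vertex set
$I=\{0,\dots,r\}$. The Artin group $\Ar_\G$ has generators $t_i$, $i\in I$,
with $t_it_jt_i=t_jt_it_j$ if $i$ and $j$ are joined and $t_it_j=t_jt_i$ if
they are not. Killing the $t_i^2$ gives the affine Weyl group $W_\G$, with
generators $s_i$.

A vertex is \emph{special} if its removal leaves a graph of the type of $R$.
Let $i$ and $j$ be special, with $i=j$ allowed. The $s_h$ with $h\ne i,j$
generate a finite group, whose longest element we denote by $w_{ij}$. Replacing
each $s_h$ by $t_h$ in a reduced word for $w_{ij}$ gives the \emph{Garside
element} $\Delta_{ij}\in\Ar_\G$ \cite{bs,deligne}. Let $g_{ij}$ be the
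automorphism of $\G$ that exchanges $i$ and $j$ and permutes the other vertices
as conjugation by $w_{ij}$ permutes the $s_h$. Let $S(\G)$ be the group
generated by the $g_{ij}$.

\begin{definition}[\cite{looijenga}]
The \emph{reduced Artin group} $\arbar_\G$ is the quotient of
$\Ar_\G\rtimes S(\G)$ by the relations $\Delta_{ij}g_{ij}\equiv1$ for all
special $i$ and $j$.
\end{definition}

(In \cite{looijenga} the relations with $i=j$ are written
$\Delta_ig_i\equiv1$.) This group has a natural surjection onto $\wbar$, which
sends $t_i$ to the reflection in $\alpha_i$.

\subsection*{The orbifold fundamental groups}
Both of the following theorems are due to Looijenga. The first is our main
concern.

\begin{theorem}\label{thm:main}
For $d=5,4,3$, the moduli space of Del Pezzo surfaces of degree $d$ has
orbifold fundamental group $\arbar_\G$, with $\G$ of type $\hat A_4$,
$\hat D_5$, $\hat E_6$ respectively. The monodromy on the integral homology of
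the surface is given by the natural surjection $\arbar_\G\to W$.
\end{theorem}

\begin{theorem}\label{thm:quartic}
The moduli space of pointed smooth plane quartics has orbifold fundamental
group $\arbar_{\hat E_7}$. The monodromy on the mod $2$ homology of the curve
is given by the natural surjection onto $\wbar=W/\{\pm1\}$.
\end{theorem}

\section{Affine reflection groups}\label{sect:affine}

\subsection*{The alcove and its symmetries}
We view the roots as linear forms on a real vector space $V$. Let
$Q^\vee\subset V$ be the coroot lattice and $P\subset V$ the lattice on which
all roots are integral. Let $D$ be the open Weyl chamber where
$\alpha_1,\dots,\alpha_r>0$, and $C\subset D$ the alcove where in addition
$\alpha_0>-1$. The following facts are in \cite[Ch.~VI, \S2]{bourbaki}. The
alcove $C$ is a simplex with vertices $a_0=0,a_1,\dots,a_r$. Letting $s_i$
reflect in the wall opposite $a_i$ identifies $W_\G$ with $Q^\vee\rtimes W$,
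and this group permutes the alcoves simply transitively. Finally,
\begin{equation}\label{eq:special}
P\cap\overline C=\{a_j: j\text{ special}\}
\text{ is a system of representatives for }P/Q^\vee .
\end{equation}
The larger group $\what=P\rtimes(\pm W)$ also permutes the alcoves. Its
stabilizer of $C$ acts faithfully on $\G$. The next lemma is Looijenga's
interpretation of the $g_{ij}$.

\begin{lemma}\label{lemma:alcove}
This stabilizer is $S(\G)$, so that $\what=W_\G\rtimes S(\G)$. The element
$w_{ij}g_{ij}$ is the point reflection $\iota_{ij}:z\mapsto a_i+a_j-z$.
\end{lemma}
\begin{proof}
Near $m=(a_i+a_j)/2$, the alcove $C$ agrees with the cone
$m+\{\alpha_h>0: h\neq i,j\}$. Both $\iota_{ij}$ and $w_{ij}$ fix $m$ and take
this cone to its opposite, so $w_{ij}^{-1}\iota_{ij}$ preserves $C$. It
exchanges $a_i$ and $a_j$, and as $\iota_{ij}$ commutes with $s_h$ for
$h\ne i,j$, it induces $g_{ij}$. By \eqref{eq:special}, $\what$ is generated by
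$W_\G$, $-1=\iota_{00}$ and the $\tau_{a_j}=\iota_{0j}\iota_{00}$. Hence the
$g_{ij}$ generate the stabilizer.
\end{proof}

\subsection*{The relators as paths}
Put
\[
\VV^\circ=\{z\in V\otimes\CC:\alpha(z)\notin\ZZ\text{ for all }\alpha\in R\},
\]
with the barycenter $*$ of $C$ as base point. The segment from $*$ to $s_i*$
meets only one wall. Push its interior off that wall in an imaginary direction
$\ii\,y$ with $\alpha_i(y)>0$. The homotopy class $\gamma_i$ of the resulting
path does not depend on $y$.

\begin{proposition}[Nguy\^en Vi\^et D\~ung \cite{nguyen}, van der Lek
\cite{lek}]\label{prop:artin}
The assignment $t_i\mapsto(\gamma_i,s_i)$ is an isomorphism
$\Ar_\G\cong\pi_1^{W_\G}(\VV^\circ)$.
\end{proposition}

Since $S(\G)$ fixes $*$ and permutes the $\gamma_i$, it follows that
$\pi_1^{\what}(\VV^\circ)=\Ar_\G\rtimes S(\G)$, where the elements of $S(\G)$
carry the constant path.

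For an open Weyl chamber $D'$, the set
\[
U_{D'}=(V+\ii D')\cup(V\cap\VV^\circ)\subset\VV^\circ
\]
is starlike with respect to any point of $\ii D'$. So for $w\in\what$ it
contains a path from $*$ to $w*$, unique up to homotopy, and this defines a
lift $t_{D'}(w)\in\pi_1^{\what}(\VV^\circ)$. If $\bar w$ is the linear part of
$w$, then $wU_{D'}=U_{\bar wD'}$, and therefore
\begin{equation}\label{eq:product}
t_{D'}(ww')=t_{D'}(w)\,t_{\bar w^{-1}D'}(w').
\end{equation}
Clearly $t_{D'}(g)=g$ for $g\in S(\G)$, and $t_{D'}(s_i)=t_i$ if $\alpha_i>0$
on $D'$. We write $t$ for $t_D$.

\begin{lemma}\label{lemma:relators}
The group $\arbar_\G$ is the quotient of $\pi_1^{\what}(\VV^\circ)$ by the
relations $t(-1)\equiv1$ and $t(\tau_{a_j})\equiv1$ for $j\ne0$ special.
\end{lemma}
\begin{proof}
Let $j$ be special and let $s_{h_1}\cdots s_{h_m}$ be a reduced word for
$w_{0j}$. As the word is reduced, $\alpha_{h_p}$ is positive on
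$(s_{h_1}\cdots s_{h_{p-1}})^{-1}D$ for every $p$. So \eqref{eq:product} and
Lemma \ref{lemma:alcove} give
\[
\Delta_{0j}g_{0j}=t(w_{0j}g_{0j})=t(\iota_{0j})=t(\tau_{a_j})\,t(-1).
\]
For $j=0$ this is $t(-1)$. The remaining relators $\Delta_{ij}g_{ij}$ are
conjugates of these, because $g_{0i}$ takes $i$ to $0$.
\end{proof}

In these terms, the natural surjection $\arbar_\G\to\wbar$ is induced by
$\pi_1^{\what}(\VV^\circ)\to\what\to\wbar$.

\section{Marked Del Pezzo surfaces and singular cubics}\label{sect:moduli}

\subsection*{Markings}
For the classical facts recalled here see \cite[Ch.~8]{dolgachev} and
\cite{do}. Let $\Lambda$ be the lattice with orthogonal basis
$l,e_1,\dots,e_r$, where $l\cdot l=1$ and $e_i\cdot e_i=-1$. Put
$k=3l-\sum e_i$ and $Q=k^\perp$. The vectors of square $-2$ in $Q$ form the
root system $R$ and generate $Q$. A \emph{marking} of a Del Pezzo surface $S$
of degree $d$ is an isometry $\Lambda\cong\pic(S)=H_2(S;\ZZ)$ taking $k$ to the
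anticanonical class. The markings form a $W$-torsor. Each of them exhibits $S$
as the blowup of $\PP^2$ in points $p_1,\dots,p_r$ in \emph{general position}:
they are distinct, no three are on a line and no six are on a conic.
Conversely, every such blowup is a marked Del Pezzo surface.

Taking $p_1,\dots,p_4$ as the standard frame makes the fine moduli space $N$ of
marked surfaces a Zariski open subset of $(\PP^2)^{r-4}$. The moduli orbifold
of Del Pezzo surfaces of degree $d$ is $[N/W]$ (the action need not be
faithful), and the monodromy is the projection $\pi_1^W(N)\to W$.

We now have $V=\Hom(Q,\RR)$ and $P=\Hom(Q,\ZZ)$. Since $\Lambda$ is unimodular,
the inner product identifies $P$ with $\Lambda/\ZZ k$ and $Q^\vee$ with the
image of $Q$. Hence
\begin{equation}\label{eq:degree}
P/Q^\vee\cong\ZZ/d,\qquad\lambda\mapsto\lambda\cdot k .
\end{equation}
We introduce coordinates by extending $z\in\Hom(Q,\CC)$ to $\Lambda$ so that
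$z(l)=0$, and putting $z_i=z(e_i)$. Then
$P=\ZZ^r+\ZZ(\frac13,\dots,\frac13)$. Up to sign, the roots are the differences
$z_i-z_j$ and the sums of three or of six distinct coordinates.

\subsection*{Adding a singular cubic}
Let $M$ be the space of projective equivalence classes of tuples
$(K,o;p_1,\dots,p_r)$, where the $p_i$ are in general position, $o$ is a point
distinct from them, and $K$ is a cubic divisor through the $p_i$ that is
singular at $o$. Let $M^\circ\subset M$ be the open set where $K$ is
irreducible and nodal.

\begin{lemma}\label{lemma:bundle}
The space $M$ is a connected complex manifold of dimension $r$. If $d\ge3$,
then $M\to N$ induces an isomorphism on fundamental groups.
\end{lemma}
\begin{proof}
The cubics through the $p_i$ form the anticanonical system of $S$, which has
dimension $d$. For $d\ge3$ it is very ample, so a singularity at $o$ imposes
exactly three conditions. Thus $M$ is a $\PP^{d-3}$-bundle over the complement
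in $N\times\PP^2$ of the $r$ sections $o=p_i$, and these have codimension two.

For $d=2$ the system makes $S$ a double plane, ramified along a smooth quartic
$B$. The preimage of a line is singular at $o$ exactly when $o\in B$ and the
line is tangent there. So if $\Bcal\to N$ is the family of the curves $B$, then
$M$ is the open subset of $\Bcal$ where $o$ is not on one of the seven
contracted curves.
\end{proof}

An irreducible anticanonical curve has intersection number one with every
exceptional curve. So for any marking it maps isomorphically onto a plane cubic
that is smooth at the $p_i$. Hence $M^\circ$ classifies the marked surfaces
with an irreducible nodal anticanonical curve, and $W$ acts on $M^\circ$ by
changing the marking. We do not need an action on $M$.

The smooth part of the nodal cubic $K_1:XYZ=X^3-Y^3$ is parameterized by
\[
\nu(u)=[u:u^2:1-u^3],\qquad u\in\CC^\times .
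\]
Let $\Phi(z)$ be the class of $K_1$ with its node and the points
$p_i=\nu(\exp(2\pi\ii z_i))$.

\begin{lemma}\label{lemma:torus}
The map $\Phi$ induces a $W$-equivariant isomorphism
$\VV^\circ/(P\rtimes\{\pm1\})\cong M^\circ$. In particular,
$\pi_1^{\wbar}(M^\circ)=\pi_1^{\what}(\VV^\circ)$.
\end{lemma}
\begin{proof}
Substituting $\nu$ in a linear form shows that three points are collinear
exactly when their parameters have product $1$. So $\nu(1)$ is a flex,
$u\mapsto(\nu(u))-(\nu(1))$ is a group isomorphism
$\CC^\times\cong\pic^0(K_1)$, and six points are on a conic exactly when their
parameters have product $1$. Thus the $p_i$ are in general position if and only
if $z\in\VV^\circ$.

Every irreducible nodal cubic is projectively equivalent to $K_1$, and the
projective automorphisms of $K_1$ are the maps $u\mapsto\omega u^{\pm1}$ with
$\omega^3=1$. So $\Phi$ is onto and its fibers are the orbits of
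$P\rtimes\{\pm1\}$. This group acts freely, since a projective transformation
fixing all $p_i$ is trivial. We get a holomorphic bijection of manifolds, hence
an isomorphism.

Its inverse has an intrinsic description: the restriction map
$Q\subset\pic(S)\to\pic^0(K)\cong\CC^\times$ is
$\alpha\mapsto\exp(2\pi\ii\,\alpha(z))$, and the identification with
$\CC^\times$ is unique up to inversion. This proves equivariance.
\end{proof}

The following will be proved in the next section.

\begin{theorem}\label{thm:kernel}
The kernel of the surjection $\pi_1(M^\circ)\to\pi_1(M)$ has the same normal
closure in $\pi_1^{\what}(\VV^\circ)$ as the set consisting of $t(-1)$ and the
$t(\tau_{a_j})$ with $j\neq0$ special.
\end{theorem}

\begin{proof}[Proof that Theorem \ref{thm:kernel} implies Theorem
\ref{thm:main}]
Here $\wbar=W$. Forgetting $K$ is a $W$-equivariant map $M^\circ\to N$, and so
gives a homomorphism $\pi_1^W(M^\circ)\to\pi_1^W(N)$ compatible with the
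projections to $W$. By \eqref{eq:extension} and Lemma \ref{lemma:bundle}, it is
onto and has the same kernel as $\pi_1(M^\circ)\to\pi_1(M)\cong\pi_1(N)$. In
particular, that kernel is already normal in $\pi_1^W(M^\circ)$. Theorem
\ref{thm:kernel} and Lemma \ref{lemma:relators} now give
$\pi_1^W(N)\cong\arbar_\G$. The compatibility with the projections to $W$ is
the assertion about monodromy.
\end{proof}

\section{Two degenerations of a nodal cubic}\label{sect:discs}

\subsection*{The boundary}
The tuples with $o=[0:0:1]$ form a manifold $\widetilde M$ of dimension $r+6$,
a principal bundle over $M$ for the stabilizer of $o$ in $\mathrm{PGL}_3$. For
such a tuple $K$ has an equation $Zq(X,Y)=c(X,Y)$, with $q$ quadratic and $c$
cubic. It is irreducible and nodal exactly when
\[
f=\disc(q)\res(q,c)
\]
is nonzero. So a small disc in $\widetilde M$ on which $f$ has a simple zero at
the center yields a meridian of $M-M^\circ$.

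The map $\widetilde M\to\PP^6$ given by $[q:c]$ has fibers of dimension at most
$r$. Up to codimension two in $M$ we may therefore ignore the cubics with
$\disc(q)=\res(q,c)=0$ and those with $q\mid c$. For the other cubics with
$f=0$, either $q$ is a square prime to $c$, or $q$ has two distinct factors of
which exactly one divides $c$. By changing $X,Y$ linearly, adding a linear form
in $X,Y$ to $Z$ and rescaling, we reduce these to
\[
ZX^2=Y^3\qquad\text{and}\qquad XYZ=X^3 .
\]
The first is cuspidal. The second consists of the conic $YZ=X^2$ and the line
$X=0$. For it we may also ignore the tuples in which some $p_i$ is the second
node, as this lowers the dimension once more.

So up to codimension two, $M-M^\circ$ consists of the cuspidal locus $M_\cusp$
and of loci $M_n$, $n\in\{0,1\}^r$, where $p_i$ is a smooth point of $K$ lying
on the conic if $n_i=0$ and on the line if $n_i=1$. Each is the image of a
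Zariski open subset of $\CC^r$ or $(\CC^\times)^r$, and so is irreducible or
empty. General position requires that
\begin{equation}\label{eq:admissible}
\text{at most two $p_i$ are on the line and at most five are on the conic.}
\end{equation}
Conversely, under this condition generic points of the two components are in
general position, so that $M_n\neq\emptyset$. It remains to compute one
meridian for each locus.

\subsection*{The cusp}
\begin{lemma}\label{lemma:cusp}
A meridian of $M_\cusp$ is conjugate to $t(-1)$.
\end{lemma}
\begin{proof}
Fix $v\in D$. For small $\varepsilon\in\CC$ consider the cubic and the points
\[
Z(X^2+\varepsilon^2Y^2)=Y^3,\qquad
p_i=\Big[\cos(\pi\varepsilon v_i):\frac{\sin(\pi\varepsilon v_i)}{\varepsilon}:
\frac{\sin^3(\pi\varepsilon v_i)}{\varepsilon^3}\Big].
\]
These are even in $\varepsilon$, and so depend holomorphically on
$\delta=\varepsilon^2$. At $\delta=0$ we get the points
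$[1:\pi v_i:(\pi v_i)^3]$ of the cuspidal cubic. Its group law is addition and
no root vanishes on $v$, so they are in general position. As $f$ is a nonzero
constant times $\delta$, a small circle $|\delta|=\rho^2$ is a meridian.

For $u=\exp(2\pi\ii x)$, the three coordinates of $\nu(u)$ divided by $u^{3/2}$
form a basis of the span of $\cos\pi x$, $\sin\pi x$ and $\sin^3\pi x$. So for
$\varepsilon\ne0$ our tuple represents $\Phi(\varepsilon v)$. The meridian
therefore lifts to the half circle $\rho\exp(\pi\ii\theta)v$, $0\le\theta\le1$.
This path runs inside $U_D$ from $\rho v\in C$ to $-\rho v$, and so represents
$t(-1)$.
\end{proof}

\subsection*{The conic and the line}
\begin{lemma}\label{lemma:line}
Let $n$ satisfy \eqref{eq:admissible} and put $|n|=\sum n_i$. If $j$ is special
and $a_j$ has class $3-|n|$ or $|n|-3$ in $\ZZ/d$, then a meridian of $M_n$ is
conjugate to $t(\tau_{a_j})$.
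\end{lemma}
\begin{proof}
Take $b\in\CC^r$ generic, so that in particular no root vanishes on
$\operatorname{Im}b$, and put $u_i=\exp(2\pi\ii b_i)$. For small $\beta\in\CC$
consider
\[
XYZ=X^3-\beta Y^3,\qquad
p_i=\begin{cases}
[u_i:u_i^2:1-\beta u_i^3]&\text{if }n_i=0,\\
{}[\beta u_i:u_i^2:\beta^2-u_i^3]&\text{if }n_i=1.
\end{cases}
\]
At $\beta=0$ this is a generic point of $M_n$. As $f$ is a nonzero constant
times $\beta$, a small circle around $\beta=0$ is a meridian. For
$\beta=\exp(2\pi\ii\zeta)$, the transformation
$\operatorname{diag}(\beta^{1/3},\beta^{2/3},1)$ takes the cubic to $K_1$ and
$p_i$ to $\nu(\beta^{1/3-n_i}u_i)$. So our tuple represents
\[
\Phi(b+\zeta\varpi),\qquad\text{where }
\varpi=(\tfrac13-n_1,\dots,\tfrac13-n_r)\in P .
\]
The meridian lifts to the segment given by $\zeta=\theta+\ii\,T$, with
$0\le\theta\le1$ and $T$ large. Its deck transformation is $\tau_\varpi$. Its
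imaginary part $\operatorname{Im}b+T\varpi$ is constant and lies in an open
chamber $D'$ whose closure contains $\varpi$. So the meridian is conjugate to
$t_{D'}(\tau_\varpi)$.

Choose either sign, and let $w\in W$ be such that $\pm wD'=D$. Transporting the
segment by $\pm w$ shows that the meridian is conjugate to $t(\tau_a)$, where
$a=\pm w\varpi\in P\cap\overline D$. Up to sign, the value of a root on
$\varpi$ is a difference of two of the $n_i$, or $1$ minus a sum of three of
them, or $2$ minus a sum of six. By \eqref{eq:admissible} these values are $0$
or $\pm1$. Hence $a\in P\cap\overline C$.

Finally, $-\varpi$ is the inner product with the class $l-\sum n_ie_i$ of the
line. As $W$ acts trivially on $P/Q^\vee$, \eqref{eq:degree} shows that $a$ has
class $\mp(3-|n|)$. By \eqref{eq:special}, one of the two signs gives $a=a_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
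The kernel is normally generated by meridians of $M_\cusp$ and of the nonempty
$M_n$. By the two lemmas, these are conjugate to $t(-1)$ and to elements
$t(\tau_{a_j})$ with $j$ special. Condition \eqref{eq:admissible} allows
$|n|=2$ always, and $|n|=1$ if $d\ge3$. This gives the classes $\pm1$, and also
$\pm2$ if $d\ge3$. Since $d\le5$, every nonzero class of $\ZZ/d$ occurs, and
hence so does every special $j\ne0$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{The case of plane quartics}\label{sect:quartic}

Now $r=7$, and $M$ is open in the family $\Bcal\to N$ of ramification curves.
The group $W$ acts on $\Bcal$ by changing the marking. Its central involution
is induced by the covering involution of $S$ and so acts trivially. An
isomorphism of quartics lifts to their double planes, uniquely up to the
covering involution. Hence $[\Bcal/\wbar]$ is the moduli orbifold of pointed
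smooth plane quartics.

\begin{proof}[Proof of Theorem \ref{thm:quartic}]
We claim that every $W$-orbit in $\Bcal$ meets $M$. Let $o\in B\subset S$ and
let $K$ be the anticanonical curve singular at $o$. If no exceptional curve
passes through $o$, there is nothing to prove. An exceptional curve $E$ through
$o$ is a component of $K$, because $E\cdot K=1$. As $W$ is transitive on
exceptional classes, we can mark $S$ so that $E$ has class $l-e_1-e_2$. The
only other component of $K$ then has class $2l-e_3-\cdots-e_7$. So neither is
contracted, which proves the claim.

Every meridian of $\Bcal-M^\circ$ is therefore conjugate in
$\pi_1^{\wbar}(M^\circ)$ to a meridian of $M-M^\circ$. Theorem
\ref{thm:kernel} and Lemma \ref{lemma:relators} give
$\pi_1^{\wbar}(\Bcal)\cong\arbar_{\hat E_7}$, compatibly with the projections
to $\wbar$. The assertion about monodromy follows from the classical fact
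\cite[Ch.~IX]{do} that restriction of divisor classes to $B$ induces an
isomorphism $Q/2Q^*\cong\pic(B)[2]=H_1(B;\ZZ/2)$, where $Q^*$ is the dual
lattice.
\end{proof}

\end{document}
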